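\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{setting}{Setting}
\newtheorem{algo}{Algorithm}
\newtheorem{eg}{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\inout}[2]{\leavevmode\begin{center}\fbox{\parbox{0.92\linewidth}{%
  \textbf{Input:} #1\par\textbf{Output:} #2}}\end{center}}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{Step #1:} }

\title[Parameterized Galois groups by commutators]{Computing the differential Galois
group of a one-parameter second order equation by means of commutators}
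\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{section}{-1}

\begin{abstract}
We give a short proof of Arreche's theorem that one can compute the parameterized
Picard-Vessiot group of
\[
\frac{\partial^2Y}{\partial x^2}+r_1\frac{\partial Y}{\partial x}+r_2Y=0,
\qquad r_1,r_2\in C(x,t),
\]
where $C$ is algebraically closed of characteristic zero.

The group is found directly inside $\GL_2$. We show, mostly by computing a commutator,
that it contains the kernel of an explicit homomorphism to a commutative group. It is
therefore the preimage of its own image, and finding that image is a first order problem.
No auxiliary unimodular group, intersection of Picard-Vessiot fields, or fibered product
has to be computed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
The solutions of a linear differential equation in $x$ whose coefficients depend on a
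parameter $t$ may satisfy differential equations in $t$ as well. Cassidy and Singer
\cite{CS} encode these relations in the \emph{parameterized Picard-Vessiot} (PPV) group,
a matrix group cut out by differential equations in $t$. Write $\delta$ and $\partial$ for
the derivations with respect to $x$ and $t$. We are concerned with the PPV group $G$ of
\begin{equation}\label{original}
\delta^2Y+r_1\delta Y+r_2Y=0.
\end{equation}

Building on Kovacic's algorithm \cite{Kov}, Dreyfus \cite{Dre} studied the case $r_1=0$,
and Arreche \cite{A12} gave algorithms for \eqref{original} in general. The method was
sharpened, and extended to several parameters, in \cite{A14a,A14b,A16}. It begins with a
change of variables that splits \eqref{original} into a unimodular equation and a first
order equation. Their groups are computed separately, and $G$ is recovered from a fibered
product of the two. For this one must determine the intersection of two PPV fields. That is
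done in \cite[\S3.4]{A12} and \cite{A14b} by a second case analysis, based on the
Kolchin-Ostrowski theorem and on the commutative quotients of the subgroups of $\SL_2$.

There are also algorithms for large classes of higher order equations \cite{MOS1,MOS2}, and
for all equations of order three \cite{MO}. These rest on Hrushovski's general algorithm
\cite{Hru} for the non-parameterized group.

\subsection{This work}
We reprove the main result of \cite{A12}. Here $K_0$ is a differentially closed field
containing $C(t)$; our conventions are in \S\ref{diffalg}.

\begin{thm}[Arreche]\label{main}
There is an algorithm which, given $r_1,r_2\in\overline{C(t)}(x)$, returns finitely many
$\partial$-polynomial equations over $\overline{C(t)}$ whose solutions in $\GL_2(K_0)$ form
the PPV group of \eqref{original} over $K_0(x)$, written in a suitable basis of solutions.
\end{thm}

We never split the equation, so there is no group to recover. In place of that step we use
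an elementary remark. If $G$ is a subgroup of a group $\Gamma$, and $\pi$ is a homomorphism
defined on $\Gamma$, then
\begin{equation}\label{principle}
\ker\pi\subseteq G\quad\Longrightarrow\quad G=\{g\in\Gamma\mid\pi(g)\in\pi(G)\}.
\end{equation}
We take $\Gamma=K_0^\times G$, which depends only on how $G$ moves the ratio of two
solutions. In the triangular case $\pi$ records the diagonal part. In the dihedral case it
records the determinant and a sign, and in the other cases the determinant alone. The
inclusion $\ker\pi\subseteq G$ takes a few lines each time. It can fail only if $G$ is
finite or is a commutative triangular group, and then we compute $G$ directly.

The first order theory also becomes shorter. A single linear system does the work of
Algorithms 1--3 of \cite{A12}. The Reduction Lemma, proved there by partial fractions,
follows from the commutativity of $K_0^\times$.

We quote only the Galois correspondence, Cassidy's basic results on differential algebraic
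groups, and the classical algorithms for second order equations without parameters
(Theorems~\ref{cassidy}, \ref{galois} and~\ref{kovacic}). These also underlie \cite{A12}.
Whatever else we need from \cite{A12} or \cite{Dre} is proved here.

Several of the ideas are not ours. The nearest precedent we know for our use of
\eqref{principle} is due to Minchenko and Ovchinnikov \cite[\S3]{MO}. In order three, they
determine a PPV group up to finite index from its images in auxiliary representations,
such as the adjoint and the determinant, and then intersect with the non-parameterized
group. The commutator in the triangular case is used for $\SL_2$ in \cite[\S2.1]{Dre},
following Sit \cite{Sit}. The use of the discriminant in the dihedral case comes from
\cite{A12}, and the criterion in the non-Liouvillian case is Dreyfus's \cite{Dre}. Further
credits accompany the proofs.

\subsection{Organization}
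Notation and quoted results are collected in \S\ref{prelim}. In \S\ref{order1} we give two
algorithms for first order equations. In \S\ref{order2} we apply them to \eqref{original}
and prove Theorem~\ref{main}. Consequences and comments are in \S\ref{conclusion}.

\section{Preliminaries}\label{prelim}

\subsection{Differential algebra}\label{diffalg}
The following notation is fixed throughout.

\begin{setting}
$C$ is an algebraically closed field of characteristic zero, and $(K_0,\partial)$ is a
differentially closed extension of $(C(t),d/dt)$. We write $k$ for the algebraic closure of
$C(t)$ in $K_0$, and $C_0$ for the field of $\partial$-constants of $K_0$. The field $C_0$
is algebraically closed, and equals $C$ if $K_0$ is a differential closure of $C(t)$. On
$K:=K_0(x)$ we set $\delta:=d/dx$ and $\partial x:=0$. We write
\[
\lambda(a):=\partial a/a .
\]
The homomorphism $\lambda:K_0^\times\to K_0$ is surjective, with kernel $C_0^\times$.
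\end{setting}

The coefficients of an input are understood to lie in an explicitly given finitely
generated extension of $\mathbb{Q}$. In such fields one can factor polynomials and find
$\mathbb{Q}$-linear relations.

For a finite set $S\subset k\cup\{\infty\}$, let $V_n(S)$ be the space of functions in
$k(x)$ whose poles lie in $S$ and have order at most $n$. By partial fractions,
\begin{equation}\label{dimension}
\dim_kV_n(S)=n|S|+1 .
\end{equation}
The next lemma is classical (cf.\ \cite[\S4.1]{vdPS}).

\begin{lem}[Rational solutions]\label{rational}
Let $P\in k(x)[\delta]$ be monic, and let $f_1,\dots,f_m\in k(x)$. The $K_0$-space
$\{c\in K_0^m\mid\sum c_if_i\in P(K)\}$ has a basis contained in $k^m$. One can compute
such a basis and, for each of its members $c$, an $h\in k(x)$ with $P(h)=\sum c_if_i$.
\end{lem}

\begin{proof}
Let $S$ consist of $\infty$ and the poles of the $f_i$ and of the coefficients of $P$.
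Suppose that $P(h)=\sum c_if_i$ with $h\in K$. A pole of $h$ outside $S$ would be a pole of
$P(h)$, so there is none.

At $s\in S$, put $z=x-s$, or $z=1/x$ if $s=\infty$. From $P$ we read off an integer $d$ and
a polynomial $I$ over $k$ such that
\[
P(z^{-n})=I(n)z^{-n-d}+(\text{higher powers of }z)\qquad(n\in\mathbb{Z}),
\]
with $I\ne0$, because different powers of $\delta$ contribute different degrees in $n$. If
$h$ has a pole of order $n$ at $s$, then either $I(n)=0$ or
$n+d\le\max_i(-\mathrm{ord}_sf_i)$. This gives a computable $n_0$, independent of $c$, such
that $h$ lies in the $K_0$-span of $V_{n_0}(S)$. Now $P(h)=\sum c_if_i$ is a finite
homogeneous linear system over $k$ in $c$ and the coordinates of $h$. Solve it and project
onto $c$.
\end{proof}

\subsection{Linear differential algebraic groups}
A matrix group over $K_0$ is called \emph{closed} if it is defined by
$\partial$-polynomial equations in the entries.

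\begin{thm}[Cassidy {\cite[Props.~7, 11, 31 with its Corollary, and 42]{Cas}}]
\label{cassidy}
The image of a closed group under a $\partial$-polynomial homomorphism is closed. Moreover:
\begin{enumerate}
\item A closed subgroup of $K_0^n$ is defined by homogeneous linear differential
equations. In particular it is a $C_0$-vector space, and a proper closed subgroup of $K_0$
has finite dimension over $C_0$.
\item A closed subgroup of $K_0^\times$ is finite or equals $\lambda^{-1}(B)$ for a closed
subgroup $B$ of $K_0$.
\item A Zariski-dense closed subgroup of $\SL_2(K_0)$ equals $\SL_2(K_0)$ or is conjugate
to $\SL_2(C_0)$.
\end{enumerate}
\end{thm}

By (1) and (2), a closed subgroup $A\subseteq K_0^\times$ has the following properties:
\begin{gather}
\text{if $A\ne\{1\}$, then $A$ contains a root of unity other than $1$;}\label{torsion}\\
\text{if $A$ is infinite and $a^n\in A$ for some $n\ge1$, then $a\in A$.}\label{roots}
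\end{gather}

\subsection{Parameterized Picard-Vessiot theory}
Let $F$ be a $\{\delta,\partial\}$-field whose $\delta$-constants are $K_0$, and consider a
homogeneous linear $\delta$-equation of order $n$ over $F$. A \emph{PPV extension} for it
is a $\{\delta,\partial\}$-field $M=F\langle y_1,\dots,y_n\rangle$, with the same
$\delta$-constants, generated by $K_0$-linearly independent solutions $y_i$ and all their
derivatives. The \emph{PPV group} $\Gal(M/F)$ consists of the automorphisms of $M$ over $F$
that commute with $\delta$ and $\partial$. We identify $\sigma\in\Gal(M/F)$ with the matrix
$g$ such that $(\sigma y_1,\dots,\sigma y_n)=(y_1,\dots,y_n)g$.

\begin{thm}[Cassidy-Singer {\cite[Thm.~3.5, Prop.~3.6]{CS}}]\label{galois}
A PPV extension $M$ exists and is unique up to isomorphism. The group $\Gal(M/F)$ is closed
in $\GL_n(K_0)$, its fixed field is $F$, and it is Zariski-dense in the non-parameterized
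Picard-Vessiot group of the equation. If $M'\subseteq M$ is another PPV extension of $F$,
then restriction maps $\Gal(M/F)$ onto $\Gal(M'/F)$.
\end{thm}

From now on $M$ is a PPV extension of $K$ and $G:=\Gal(M/K)$. For an element or tuple $\xi$
in $M$, we write $G_\xi=\Gal(M/K\langle\xi\rangle)$ for its stabilizer. If $y\in M^\times$
and $\delta y/y\in K$, then $\chi_y(\sigma):=\sigma y/y$ is a homomorphism
$G\to K_0^\times$ with kernel $G_y$.

\begin{rem}
A finite-dimensional $G$-stable $K_0$-space $W\subset M$ is the solution space of an
equation over $K$, given by Wronskians. Hence $K\langle\xi,W\rangle$ is a PPV extension of
$K\langle\xi\rangle$, and the image of $G_\xi$ in $\GL(W)$ is closed. It follows that the
images of $G$ and of its stabilizers under the homomorphisms $\sigma\mapsto\sigma y/y$ and
$\sigma\mapsto\sigma\theta-\theta$ used below, and under tuples of them, are closed. We
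use this without comment.
\end{rem}

\section{Algorithms for first order equations}\label{order1}

We begin with a lemma that turns a question about $G$ into an equation in $K$.

\begin{lem}[Reduction Lemma]\label{reduction}
Let $\eta\in M^\times$ and $\xi\in M$ satisfy $\delta\eta=p\eta$ and $\delta\xi=f\eta$,
with $p,f\in K$. Then $G_\eta$ fixes $\xi$ if and only if $f\in(\delta+p)K$.
\end{lem}

\begin{proof}
If $f=\delta h+ph$ with $h\in K$, then $\xi-h\eta\in K_0$, so $G_\eta$ fixes $\xi$.

Conversely, suppose that $G_\eta$ fixes $\xi$. If $G_\eta=G$, take $h=\xi/\eta$. Otherwise
choose $\tau\in G$ with $\gamma:=\chi_\eta(\tau)\ne1$. For every $\sigma\in G$ we have
$\sigma\tau\xi=\tau\sigma\xi$, because $G_\eta$ contains all commutators. Also
$\sigma\xi-\chi_\eta(\sigma)\xi\in K_0$, because $\delta$ kills it. Therefore
\[
\sigma(\tau\xi-\xi)=\tau(\sigma\xi)-\sigma\xi=\chi_\eta(\sigma)(\tau\xi-\xi).
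\]
So $h:=(\tau\xi-\xi)/\bigl((\gamma-1)\eta\bigr)$ is fixed by $G$ and lies in $K$. It
satisfies $\delta(h\eta)=f\eta$.
\end{proof}

\begin{rem}
The statement is essentially \cite[Lem.~2.1]{A12}; see also \cite[\S3]{A14a}. The proof is
the argument known in group cohomology as Sah's lemma.
\end{rem}

\subsection{Primitives}
Let $\eta\in M^\times$ and $\theta=(\theta_1,\dots,\theta_n)\in M^n$ satisfy
\[
\delta\eta=p\eta,\qquad\partial\eta=q\eta,\qquad\delta\theta_i=f_i\eta,
\qquad\text{with }p,q,f_i\in k(x).
\]
We allow $\eta\in K$. The map $\sigma\mapsto\sigma\theta-\theta$ is a homomorphism
$G_\eta\to K_0^n$.

\begin{algo}[Primitives]\label{primitives}
\inout{$(p,q;f_1,\dots,f_n)$ as above.}
{Equations over $k$ for $B:=\{\sigma\theta-\theta\mid\sigma\in G_\eta\}\subseteq K_0^n$.}
\step1 Let $S$ consist of $\infty$ and the poles of $p,q,f_1,\dots,f_n$. Choose $\nu\ge1$
with $p\in V_\nu(S)$, and put $N:=\nu|S|+1$.
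\step2 Put $f_{i,0}:=f_i$ and $f_{i,j+1}:=\partial f_{i,j}+qf_{i,j}$. By
Lemma~\ref{rational}, compute a basis of the space of all $(c_{ij})$ such that
\[
\sum_{i=1}^n\sum_{j=0}^Nc_{ij}f_{i,j}\in(\delta+p)K .
\]
\step3 For each member of this basis, return the equation $\sum c_{ij}\partial^jb_i=0$.
\end{algo}

\begin{eg}\label{eg1}
Take $p=q=0$ and $f_1=f_2=1/x$. Then $f_{i,j}=0$ for $j\ge1$. Since $1/x\notin\delta K$,
the condition in Step~2 is $c_{10}+c_{20}=0$. The output is equivalent to $b_1=b_2$ and
$\partial b_2=0$.
\end{eg}

\begin{prop}[Algorithm~\ref{primitives} is correct]
The equations of Step~3 define $B$.
\end{prop}

\begin{proof}
By Theorem~\ref{cassidy}(1), $B$ is defined by those $L=\sum c_{ij}\partial^jY_i$, with
$c_{ij}\in K_0$, that vanish on it. We have
\[
L(\sigma\theta-\theta)=\sigma L(\theta)-L(\theta)
\qquad\text{and}\qquad
\delta L(\theta)=\Bigl(\sum c_{ij}f_{i,j}\Bigr)\eta .
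\]
By Lemma~\ref{reduction}, $L$ vanishes on $B$ if and only if
$\sum c_{ij}f_{i,j}\in(\delta+p)K$. Thus Step~2 finds all such $L$ of order at most $N$. We
must show that these imply the others.

The poles of the $f_{i,j}$ lie in $S$. So for large $l$, the functions
$f_{i,0},\dots,f_{i,N}$ belong to $V_{l+\nu}(S)$. The operator $\delta+p$ maps $V_l(S)$
into $V_{l+\nu}(S)$, with kernel of dimension at most $1$. By \eqref{dimension}, its
cokernel has dimension at most $N$, so these $N+1$ functions are linearly dependent in the
cokernel. Hence for each $i$ some nonzero $L_i(Y_i)$ of order at most $N$ vanishes on $B$.

By division in $K_0[\partial]$, any $L$ can be written as $\sum_iQ_iL_i(Y_i)+R$, with
$Q_i\in K_0[\partial]$ and $R$ of order at most $N$. If $L$ vanishes on $B$, so does $R$,
and $L=0$ follows from the equations $L_i=0$ and $R=0$.
\end{proof}

\begin{rem}
For $n=1$ this is creative telescoping \cite{AZ}. Its use for PPV groups, with an order
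bound obtained by counting, goes back to \cite{Sin} and \cite{A12}.
\end{rem}

\subsection{Exponentials and primitives together}
Let $y_1,\dots,y_m\in M^\times$ and $\theta_1,\dots,\theta_n\in M$ be such that
$u_i:=\delta y_i/y_i$ and $f_j:=\delta\theta_j$ lie in $k(x)$. We allow $n=0$. Consider the
homomorphism
\[
\psi:G\to(K_0^\times)^m\times K_0^n,\qquad
\psi(\sigma):=(\sigma y_i/y_i\,;\ \sigma\theta_j-\theta_j).
\]
For $e\in\mathbb{Z}^m$, write $a^e:=\prod a_i^{e_i}$.

\begin{algo}[Commutative groups]\label{commutative}
\inout{$(u_1,\dots,u_m;f_1,\dots,f_n)$ as above.}{Equations over $k$ for $\psi(G)$.}
\step1 Compute generators of the group $\Lambda$ of all $e\in\mathbb{Z}^m$ such that
$\sum e_iu_i=\sum_sn_s/(x-s)$ for some integers $n_s$. By partial fractions, this is a
system of linear equations in the integer unknowns $e_i,n_s$.
\step2 Let $B\subseteq K_0^{m+n}$ be the group given by Algorithm~\ref{primitives} for
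$(0,0;\partial u_1,\dots,\partial u_m,f_1,\dots,f_n)$.
\step3 Return the following conditions on $(a;b)$, with denominators cleared: $a^e=1$ for
each generator $e$ of $\Lambda$, and
\[
\ell(a;b):=(\lambda(a_1),\dots,\lambda(a_m),b_1,\dots,b_n)\in B .
\]
\end{algo}

\begin{eg}\label{eg2}
The input $(t/x;1/x)$ corresponds to $y_1=x^t$ and $\theta_1=\log x$. Here $\Lambda=0$, and
$B$ was found in Example~\ref{eg1}. The output is $\partial a=ab$ and $\partial b=0$.
\end{eg}

\begin{prop}[Algorithm~\ref{commutative} is correct]
The group $A$ defined by the conditions of Step~3 equals $\psi(G)$.
\end{prop}

\begin{proof}
We have $e\in\Lambda$ if and only if $\sum e_iu_i$ is the logarithmic derivative of an
element of $K^\times$, that is, if and only if $y^e\in K$. The tuple
$\Theta:=(\lambda(y_i),\theta_j)$ satisfies $\delta\Theta=(\partial u_i,f_j)$ and
$\sigma\Theta-\Theta=\ell\psi(\sigma)$. So Algorithm~\ref{primitives}, with $\eta=1$, gives
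$B=\ell\psi(G)$. Thus $\psi(G)\subseteq A$, and the two groups have the same image under
$\ell$. By \eqref{principle}, it suffices to show that $A\cap\ker\ell\subseteq\psi(G)$.

The group $\psi(G_\Theta)$ is closed in $\ker\ell=(C_0^\times)^m\times\{0\}$. On constant
points, differential equations reduce to polynomial equations. So $\psi(G_\Theta)$ is an
algebraic subgroup of the torus $(C_0^\times)^m$, and is defined there by equations
$a^e=1$. It remains to check that every such $e$ lies in $\Lambda$.

Put $z:=y^e$. Then $G_z$ contains $G_\Theta=\ker(\ell\psi)$, and therefore
\[
\chi_z(G)\simeq G/G_z\simeq\ell\psi(G)/\ell\psi(G_z).
\]
By Theorem~\ref{cassidy}(1) the last group is a quotient of $C_0$-vector spaces, so it is
torsion-free. By \eqref{torsion}, $\chi_z(G)=\{1\}$. Hence $z\in K$ and $e\in\Lambda$.
\end{proof}

\section{Algorithms for second order equations}\label{order2}

Now let $M$ be the PPV extension of $K$ for \eqref{original}, where $r_1,r_2\in k(x)$. For
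a basis of solutions $y_1,y_2$, put $w:=y_1\delta y_2-y_2\delta y_1$ and
$\theta:=y_2/y_1$. Then
\[
\delta w=-r_1w,\qquad\chi_w=\det,\qquad\delta\theta=w/y_1^2 .
\]
In particular, Algorithm~\ref{commutative} with input $(-r_1)$ computes $\det G$.

For $g\in\GL_2(K_0)$, put $\theta^g:=(g_{12}+g_{22}\theta)/(g_{11}+g_{21}\theta)$, so that
$\sigma\theta=\theta^\sigma$ for $\sigma\in G$. Since $\delta\theta\ne0$, the element
$\theta$ is transcendental over $K_0$, and $\theta^g$ determines $g$ up to a scalar. Hence
\begin{equation}\label{orbit}
K_0^\times G=\{g\in\GL_2(K_0)\mid\theta^g\text{ lies in the orbit }G\theta\}.
\end{equation}

\subsection{Kovacic's algorithm}
If $y\ne0$ solves \eqref{original}, then $U=\delta y/y+r_1/2$ solves the Riccati equation
\begin{equation}\label{riccati}
\delta U+U^2=r,\qquad\text{where }r:=\tfrac14r_1^2+\tfrac12\delta r_1-r_2 .
\end{equation}
We use the classical theory in the following form, which does not involve $\partial$.

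\begin{thm}[Kovacic \cite{Kov}, Risch \cite{Ris}, Baldassarri-Dwork \cite{BD}]
\label{kovacic}
Exactly one of the following holds. One can decide which, and compute the data named.
\begin{enumerate}
\item[(I)] Some solution $y_1\ne0$ has $u:=\delta y_1/y_1\in k(x)$. Data: $u$.
\item[(II)] For some basis, $u_1:=\delta y_1/y_1$ and $u_2:=\delta y_2/y_2$ are the roots
of an irreducible quadratic polynomial over $k(x)$, and $\theta$ is transcendental over
$K$. Data: $D:=(u_2-u_1)^2\in k(x)$.
\item[(III)] Case \textup{(I)} fails, and for some basis $\theta$ is algebraic over $k(x)$.
Data: its minimal polynomial $\Phi\in k(x)[T]$.
\item[(IV)] The non-parameterized group of \eqref{original} over $K$ contains $\SL_2(K_0)$.
\end{enumerate}
\end{thm}

Here is how this form is read off from the usual one (see also \cite[\S4.3.4]{vdPS}).
Kovacic's algorithm over $k$ finds an algebraic solution of \eqref{riccati} of least
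degree, or shows that there is none, which is (IV). Degree $1$ is (I). In degree $2$ we
have $\delta\theta=(u_2-u_1)\theta$. The procedure of \cite{Ris} or \cite[\S6]{BD} finds a
nonzero algebraic solution of this equation if there is one, and so separates (II) from
(III). In higher degree, three conjugate solutions give the logarithmic derivatives
$u_1,u_2,u_3$ of three solutions of \eqref{original}. After scaling these are $y_1$, $y_2$
and $y_1+y_2$, and then $\theta=(u_3-u_1)/(u_2-u_3)$, which is (III).

Since $k$ is algebraically closed, none of this changes when the constants are extended to
$K_0$. In particular, irreducible polynomials over $k(x)$ remain irreducible over $K$.

\subsection{Upper triangular case}
Assume (I), and write
\[
[a,b,c]:=a\mat1b0c .
\]

\begin{algo}[Upper triangular]\label{triangular}
\inout{$r_1$ and $u$.}{Equations over $k$ for $G$.}
\step1 Put $p:=-r_1-2u$. If $p=\sum_sn_s/(x-s)$ with integers $n_s$, put
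$f:=\prod_s(x-s)^{n_s}$. Let $A$ be given by Algorithm~\ref{commutative} for $(u;f)$,
return $\{[a,b,1]\mid(a;b)\in A\}$, and stop.
\step2 Let $A\subseteq(K_0^\times)^2$ be given by Algorithm~\ref{commutative} for $(u,p)$.
\step3 If $\partial p=\delta q$ for some $q\in k(x)$, let $B$ be given by
Algorithm~\ref{primitives} for $(p,q;1)$. Otherwise, let $B:=0$ if $1\in(\delta+p)K$, and
$B:=K_0$ if not. Both tests are instances of Lemma~\ref{rational}.
\step4 Return $\{[a,b,c]\mid(a,c)\in A,\ b\in B\}$.
\end{algo}

\begin{eg}
For $r_1=(1-2t)/x$ and $r_2=t^2/x^2$ we have $u=t/x$ and $p=-1/x$. By Step~1 and
Example~\ref{eg2}, $G=\{[a,b,1]\mid\partial a=ab,\ \partial b=0\}$.
\end{eg}

\begin{prop}[Algorithm~\ref{triangular} is correct]\label{p1}
In case \textup{(I)}, the group returned is $G$, written in a suitable basis.
\end{prop}

\begin{proof}
Put $\eta:=\delta\theta=w/y_1^2$, so that $\delta\eta=p\eta$. Every $\sigma\in G$ has the
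form $[a,b,c]$, where
\[
\sigma y_1=ay_1,\qquad\sigma\theta=c\theta+b,\qquad\sigma\eta=c\eta .
\]
The test in Step~1 succeeds exactly when $\eta\in K$. In that case $c=1$ throughout $G$.
After rescaling $y_2$ we have $\delta\theta=f$, and Algorithm~\ref{commutative} returns the
set of pairs $(a;b)$, as required.

Suppose now that $\eta\notin K$. The group $A$ of Step~2 is the set of pairs $(a,c)$. If
the $q$ of Step~3 exists, then $\lambda(\eta)-q\in K_0$, and we rescale $y_2$ so that
$\partial\eta=q\eta$. By \eqref{torsion}, there is a $\tau\in G$ such that
$\gamma:=\chi_\eta(\tau)$ is a root of unity other than $1$. Adding a multiple of $y_1$ to
$y_2$ translates $\theta$ and preserves $\eta$, so we may arrange that
$\tau\theta=\gamma\theta$. For $\sigma=[a,b,c]\in G$ and $b'\in K_0$, matrix multiplication
gives
\begin{equation}\label{commutator}
\sigma^{-1}\tau^{-1}\sigma\tau=[1,(\gamma-1)b,1],\qquad
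\sigma^{-1}[1,b',1]\sigma=[1,cb',1].
\end{equation}
The closed group $B':=\{b'\mid[1,b',1]\in G\}$ is a $C_0$-vector space, and
$\gamma-1\in C_0^\times$. So the first identity shows that $b\in B'$. Since
$[a,b,c]=[a,0,c][1,b,1]$, it follows that
\[
G=\{[a,b,c]\mid(a,c)\in A,\ b\in B'\},\qquad\text{and so}\qquad
B'=\{\sigma\theta-\theta\mid\sigma\in G_\eta\}.
\]

It remains to show that $B'=B$. If $q$ exists, this is the correctness of
Algorithm~\ref{primitives}. If not, then $\partial p\notin\delta K$ by
Lemma~\ref{rational}. As $\delta\lambda(\eta)=\partial p$, we get $\lambda(\eta)\notin K$.
Since $\sigma\lambda(\eta)=\lambda(\eta)+\lambda(c)$, some $\sigma\in G$ has $c\notin C_0$.
This $c$ is transcendental over $C_0$, and $cB'\subseteq B'$ by \eqref{commutator}. So $B'$
is either $0$ or infinite-dimensional over $C_0$, and in the latter case $B'=K_0$ by
Theorem~\ref{cassidy}(1). Finally, Lemma~\ref{reduction} with $\xi=\theta$ says that $B'=0$
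if and only if $1\in(\delta+p)K$.
\end{proof}

\begin{rem}
The alternative between $0$ and $K_0$ is known from \cite{Sit}, \cite[Lem.~3.6]{HS} and
\cite{A12}. The two tests of Step~3 appear in \cite{A13}.
\end{rem}

\subsection{Infinite dihedral case}
Assume (II). Put $\varepsilon(g):=1$ for diagonal $g$ and $\varepsilon(g):=-1$ for
antidiagonal $g$.

\begin{algo}[Infinite dihedral]\label{dihedral}
\inout{$r_1$ and $D$.}{Equations over $k$ for $G$.}
\step1 Put $p:=\delta D/(2D)$ and $q:=\partial D/(2D)$. Let $B$ be given by
Algorithm~\ref{primitives} for $(p,q;q)$, and put
\[
\Gamma:=\left\{\mat a00b,\ \mat0ba0\ \middle|\ a,b\in K_0^\times,\
\lambda(b/a)\in B\right\}.
\]
\step2 Let $E$ be given by Algorithm~\ref{commutative} for $(-r_1,p)$. Return
$\{g\in\Gamma\mid(\det g,\varepsilon(g))\in E\}$.
\end{algo}

\begin{prop}[Algorithm~\ref{dihedral} is correct]\label{p2}
In case \textup{(II)}, the group returned is $G$, written in a suitable basis.
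\end{prop}

\begin{proof}
Put $\eta:=u_2-u_1=\delta\theta/\theta$. Since $\eta^2=D$, we have $\delta\eta=p\eta$ and
$\partial\eta=q\eta$. The group $G$ permutes $u_1,u_2$ transitively, and hence also the
lines $K_0y_1$ and $K_0y_2$. So its elements are diagonal or antidiagonal,
$\chi_\eta=\varepsilon$, and $E=\pi(G)$ for $\pi:=(\det,\varepsilon)$. Fix an antidiagonal
$\tau\in G$, and rescale $y_2$ so that $\tau\theta=1/\theta$.

Let $A:=\{\sigma\theta/\theta\mid\sigma\in G_\eta\}$, so that
$G\theta=A\theta\cup A\theta^{-1}$. The closed group $A$ is infinite, because $\theta$ is
transcendental over $K$. The element $\xi:=\lambda(\theta)$ satisfies
$\delta\xi=\partial\eta=q\eta$ and $\sigma\xi-\xi=\lambda(\sigma\theta/\theta)$. Hence
$B=\lambda(A)$, and $A=\lambda^{-1}(B)$ by Theorem~\ref{cassidy}(2). By \eqref{orbit},
$\Gamma=K_0^\times G$.

An element of $\Gamma$ in the kernel of $\pi$ has the form $\mathrm{diag}(a^{-1},a)$ with
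$a^2\in A$. By \eqref{roots}, $a\in A$. So some $\sigma\in G$ is a scalar multiple of
$\mathrm{diag}(1,a)$, and
\[
\mathrm{diag}(a^{-1},a)=\sigma\tau\sigma^{-1}\tau^{-1}\in G .
\]
Now apply \eqref{principle}.
\end{proof}

\subsection{Projectively finite case}
Assume (III).

\begin{algo}[Projectively finite]\label{finite}
\inout{$r_1$ and $\Phi$.}{Equations over $k$ for $G$.}
\step1 If $-r_1=\sum_se_s/(x-s)$ with $e_s\in\mathbb{Q}$, form the algebraic functions
\[
w=\prod_s(x-s)^{e_s},\qquad y_1=\sqrt{w/\delta\theta},\qquad y_2=\theta y_1 .
\]
Compute by factorization the ordinary Galois group of $k(x)(y_1,y_2)$ over $k(x)$. Return
its matrices in the basis $y_1,y_2$, and stop.
\step2 Put $\Gamma:=\{g\in\GL_2(K_0)\mid\Phi(\theta^g)=0\}$. To obtain equations over $k$
for $\Gamma$, clear denominators, reduce modulo $\Phi(\theta)$, and compare coefficients in
$x$ and $\theta$. Return $\{g\in\Gamma\mid\det g\in\det G\}$.
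\end{algo}

\begin{prop}[Algorithm~\ref{finite} is correct]\label{p3}
In case \textup{(III)}, the group returned is $G$, written in a suitable basis.
\end{prop}

\begin{proof}
The test in Step~1 succeeds exactly when a positive power of $w$ lies in $K$, that is, when
$\det G$ is finite. In that case the displayed formulas hold after we multiply $y_1,y_2$ by
a common constant. Derivations extend uniquely to algebraic extensions. So the conjugates
of $y_1,y_2$ over $k(x)$ are solutions of \eqref{original}, hence $k$-linear combinations
of $y_1,y_2$, and $G$ is the ordinary Galois group of $M=K(y_1,y_2)$ over $K$. It equals
the group over $k(x)$, since $k$ is algebraically closed.

Otherwise $G$ is infinite. The orbit $G\theta$ is the set of roots of $\Phi$, so
$\Gamma=K_0^\times G$ by \eqref{orbit}. The group $Z=G_\theta$ of scalars in $G$ has finite
index $n=\deg\Phi$, so it is an infinite closed subgroup of $K_0^\times$. Suppose that
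$z\in K_0^\times$ and $\sigma\in G$ satisfy $\det(z\sigma)=1$. Then $\sigma^n$ is a scalar
$\zeta\in Z$, and $z^{2n}=\zeta^{-2}\in Z$. By \eqref{roots}, $z\in Z$, so $z\sigma\in G$.
Now apply \eqref{principle} with $\pi=\det$.
\end{proof}

\subsection{Non-Liouvillian case}
Assume (IV). The test below is due to Dreyfus \cite{Dre}. We derive it from the classical
Schwarzian equation for $\theta$.

\begin{algo}[Non-Liouvillian]\label{large}
\inout{$r_1$ and $r_2$.}{Equations over $k$ for $G$.}
\step1 Put $P:=\delta^3-4r\delta-2\delta(r)$. Decide by Lemma~\ref{rational} whether
$\partial r\in P(K)$. If so, put
\[
\Gamma:=K_0^\times\SL_2(C_0)
=\{g\in\GL_2(K_0)\mid2\det(g)\,\partial g=\partial(\det g)\,g\}.
\]
If not, put $\Gamma:=\GL_2(K_0)$.
\step2 Return $\{g\in\Gamma\mid\det g\in\det G\}$.
\end{algo}

\begin{prop}[Algorithm~\ref{large} is correct]\label{p4}
In case \textup{(IV)}, the group returned is $G$, written in a suitable basis.
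\end{prop}

\begin{proof}
For any basis, put $\rho:=\delta^2\theta/\delta\theta=-2(\delta y_1/y_1+r_1/2)$. By
\eqref{riccati}, $\delta\rho-\rho^2/2=-2r$. Expanding the product then shows that
\[
P=(\delta-\rho)\circ\delta\circ(\delta+\rho).
\]
Note that $(\delta+\rho)(\xi/\delta\theta)=\delta\xi/\delta\theta$ for all $\xi\in M$.
Hence $P$ kills $Q(\theta)/\delta\theta$ for every $Q\in K_0[T]$ of degree at most $2$.
These elements form a space of dimension $3$, so they make up the kernel of $P$ in $M$. For
$v:=\partial\theta/\delta\theta$, the same formula gives
\[
P(v)=(\delta-\rho)\,\delta\Bigl(\frac{\partial\delta\theta}{\delta\theta}\Bigr)
=(\delta-\rho)\,\partial\rho=\partial(\delta\rho-\rho^2/2)=-2\partial r .
\]

The closed group $G_1:=G\cap\SL_2(K_0)$ contains all commutators of $G$. By
Theorem~\ref{galois} and (IV), it is therefore Zariski-dense in $\SL_2(K_0)$.
Theorem~\ref{cassidy}(3) leaves two possibilities.

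\emph{Case 1: $G_1=\SL_2(C_0)$ in a suitable basis.} For $g\in G$ and $s\in G_1$ we have
\[
0=g^{-1}\partial(gsg^{-1})g=(g^{-1}\partial g)s-s(g^{-1}\partial g).
\]
So $g^{-1}\partial g$ is scalar, and the ratios of the entries of $g$ are constant. That
is, $G\subseteq K_0^\times\SL_2(C_0)$. Each $\sigma\theta$ thus lies in $C_0(\theta)$, and
$\sigma v=v$ by the chain rule. Hence $v\in K$ and $\partial r\in P(K)$.

\emph{Case 2: $G_1=\SL_2(K_0)$.} Suppose that $P(h)=-2\partial r$ with $h\in K$. Then
$P(v-h)=0$, so $\partial\theta=h\,\delta\theta+Q(\theta)$ for some $Q\in K_0[T]$. For every
$b\in K_0$, some element of $G$ sends $\theta$ to $\theta+b$. Applying it gives
\[
\partial b=Q(\theta+b)-Q(\theta).
\]
Taking $b=1$ shows that $Q$ is constant, and then $b=t$ gives $1=0$. Hence
$\partial r\notin P(K)$.

In both cases the group $\Gamma$ of Step~1 contains $G$, and
$\Gamma\cap\SL_2(K_0)=G_1\subseteq G$. Now apply \eqref{principle} with $\pi=\det$.
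\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Find the case and its data by Theorem~\ref{kovacic}, and run Algorithm~\ref{triangular},
\ref{dihedral}, \ref{finite} or~\ref{large}. By Propositions~\ref{p1}, \ref{p2}, \ref{p3}
and~\ref{p4}, the result is $G$. Each output is a finite union of sets given by finitely
many equations over $k$ in the matrix entries and their derivatives. Clearing denominators
and taking products yields a single finite system.
\end{proof}

\section{Concluding remarks}\label{conclusion}

\subsection{Consequences}
Both consequences drawn in \cite[\S4.1]{A12} follow from our proof.

\begin{thm}
The PPV group over $K$ of an equation of order $1$ or $2$ with coefficients in $k(x)$ is
defined over $k$, in a suitable basis.
\end{thm}

\begin{proof}
Use Algorithm~\ref{commutative} in order $1$ and Theorem~\ref{main} in order $2$.
\end{proof}

\begin{thm}[cf.\ \cite{Sit}]
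A unimodular PPV group of a second order equation over $K$ is conjugate to a finite group,
to $\SL_2(C_0)$, to $\SL_2(K_0)$, or to one of
\[
\left\{\mat ab0{a^{-1}}\ \middle|\ a\in A,\ b\in B\right\},\qquad
\left\{\mat a00{a^{-1}},\mat0a{-a^{-1}}0\ \middle|\ a\in A\right\},
\]
where $A\subseteq K_0^\times$ and $B\subseteq K_0$ are closed subgroups.
\end{thm}

\begin{proof}
Apart from effectivity, our arguments hold with $K_0$ in place of $k$. Assume
$\det G=\{1\}$. In case (I) we have $c=a^{-2}$. If Algorithm~\ref{triangular} stops at
Step~1, then $a=\pm1$, so the output of Algorithm~\ref{commutative} constrains $a$ and $b$
separately. Whether or not it stops there, $aB=B$, because either $a\in C_0$ or
$B\in\{0,K_0\}$. This gives the first displayed group. In case (II) we have
$G=\Gamma\cap\SL_2(K_0)$, which is the second displayed group by \eqref{roots}. Cases (III)
and (IV) give the remaining groups.
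\end{proof}

\subsection{Improvements}
Like the first order algorithms of \cite{A12}, Algorithm~\ref{primitives} can be run
without factoring denominators. If $R$ is the squarefree polynomial whose roots are the
finite points of $S$, then $V_n(S)$ consists of the fractions $h/R^n$ with $h\in k[x]$ of
degree at most $n|S|$. For $P=\delta+p$, the polynomial $I$ of Lemma~\ref{rational} has a
positive integer root at a finite point only if $p$ has a simple pole there, and that root
is the residue. If $p=p_1/p_2$ in lowest terms, these residues are the roots of the
resultant $\mathrm{Res}_x(p_2,p_1-T\delta p_2)$.

We have not tried to make the linear systems small. The reduction method of \cite{BCCLX} is
a natural substitute for Lemma~\ref{rational} in an implementation of
Algorithm~\ref{primitives}.

\subsection{Future directions}
Lemma~\ref{reduction} and the commutator identities do not depend on the number of
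parameters. We used the assumption of one parameter in the order bound of
Algorithm~\ref{primitives}, in the last paragraph of the proof of Proposition~\ref{p1}, and
in Theorem~\ref{cassidy}(3). We have not examined how much the present approach would
shorten the treatment of several parameters in \cite{A16}.

\end{document}
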